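\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\A{\mathbf{A}}
\def\a{\mathbf{a}}
\def\B{\mathbf{B}}
\def\G{\mathbf{G}}
\def\Hb{\mathbf{H}}
\def\I{\mathbf{I}}
\def\Q{\mathbf{Q}}
\def\Sb{\mathbf{S}}
\def\T{\mathbf{T}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Sig{\boldsymbol{\Sigma}}
\def\Pib{\boldsymbol{\Pi}}
\def\mub{\boldsymbol{\mu}}
\def\Cbb{\mathbb{C}}
\def\Rbb{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Dcal{\mathcal{D}}
\def\Kcal{\mathcal{K}}
\def\Ocal{\mathcal{O}}
\def\Rcal{\mathcal{R}}
\def\Scal{\mathcal{S}}
\def\Vcal{\mathcal{V}}
\def\drm{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
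\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

\title{A short proof of the uniform consistency of subspace estimation\\
in large information plus noise models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Consider an array of $M$ sensors listening to $K<M$ sources. The $N$ available snapshots form the
$M\times N$ matrix $\Y_N=\A\Sb_N+\V_N$, in which
\begin{itemize}
\item $\A=(\a(\theta_1),\dots,\a(\theta_K))$ depends on the unknown directions of arrival through the
steering vector
\begin{equation}\label{eq:a}
\a(\theta)=M^{-1/2}\big(1,e^{i\theta},\dots,e^{i(M-1)\theta}\big)^T;
\end{equation}
\item $\Sb_N$ is a deterministic, unobserved $K\times N$ matrix of signals;
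\item $\V_N$ is a white circular complex Gaussian noise of variance $\sigma^2>0$.
\end{itemize}
Let $\Pib_N$ be the orthogonal projection on the kernel of $\A\Sb_N\Sb_N^*\A^*$. If $\A\Sb_N$ has rank $K$,
every $\theta_k$ is a zero of $\eta_N(\theta)=\a(\theta)^*\Pib_N\a(\theta)$. Subspace methods locate the sources
by minimizing an estimate of this function.

When $M$ and $N$ grow at the same rate, the classical estimate of $\eta_N$ is biased. Mestre \& Lagunas
\cite{ML} corrected it for Gaussian signals. For deterministic signals, Vallet, Loubaton \& Mestre \cite{VLM}
defined an estimate $\tilde\eta_N(\theta)$ by a contour integral and proved its consistency at each fixed
$\theta$. Hachem, Loubaton, Mestre, Najim \& Vallet \cite{HLMNV} then obtained the {\bf uniform consistency}
\begin{equation}\label{eq:goal}
\sup_{\theta\in[-\pi,\pi]}|\tilde\eta_N(\theta)-\eta_N(\theta)|\longrightarrow0\qquad\text{almost surely},
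\end{equation}
with no restriction on the growth of $K$.

The proof in \cite{HLMNV} bounds all the moments of a regularized version of the error. It starts from the
localization and exact separation theorems of \cite{VLM,LV}. It then needs escape probabilities for two
families of poles, the differentiability of a determinantal cutoff, three inductions on moments, and the
analysis of the resolvent equations with and without the cutoff. The same steps are invoked in \cite{VML}.
For fixed $K$ and a related estimator, \cite{fixed} gives another argument, based on unitary invariance,
moment bounds and normal families. We know of no shorter treatment of the general case.

The purpose of this paper is to prove \eqref{eq:goal}, under the hypotheses of \cite{HLMNV}, in three short steps.
\begin{enumerate}
\item One exact identity gives the bias of the resolvent at a fixed distance from $\Rbb^+$. The maximum
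principle replaces the stability analysis of the limiting equation.
\item One Gaussian test function turns this estimate into the absence of eigenvalues near the contour.
\item The supremum over $\theta$ is taken on the resolvent at a fixed non-real point, where Gaussian
concentration applies without any cutoff. The passage to the contour is then deterministic.
\end{enumerate}
No probabilistic theorem on random matrices is quoted. The inputs are Gaussian integration by parts,
Gaussian concentration, and the deterministic description of the measure in terms of which the hypotheses
are stated. The proof does not use exact separation, and it does not give the moment bounds that
\cite{HLMNV} obtains along the way.

Several ingredients are borrowed. Integration by parts combined with a variance bound is the method of
\cite{Pastur,HT}, applied to this model in \cite{Dumont,VLM}. That a bias of order $N^{-2}$ excludes outliers
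is the idea of Haagerup \& Thorbj{\o}rnsen \cite{HT}; see \cite{CGTV} for another way to dispense with resolvent
estimates near the real axis. The grid of $N^2$ angles comes from \cite{HLMNV}. The conclusions of the first
two steps are essentially known from \cite{VLM} (see also \cite{BS}), and the fixed-$z$ statement in the third
also follows from the moment bounds of \cite{HLNV}. What is offered here is the route: the division argument
of step~1, the test function of step~2 and the order of operations in step~3. These devices are elementary
and may well have served in other problems.

Section~\ref{sec:background} describes the model and the estimator, and Section~\ref{sec:proof} proves
\eqref{eq:goal}. Section~\ref{sec:angles} recalls how the consistency of the angles follows. Two deterministic
lemmas are proved in the Appendix.

\subsection{Notations and standard tools}

\begin{itemize}
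\item $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ the Frobenius norm. Lipschitz
constants of functions of a matrix refer to $\|\cdot\|_F$. The letter $C$ stands for deterministic constants
that do not depend on $N$.
\item We set $\Rbb^+=[0,\infty)$, $\Dcal=\Cbb\setminus\Rbb^+$ and $\Cbb^+=\{\Im z>0\}$. The Stieltjes
transform of a measure $\nu$ is $z\mapsto\int(\lambda-z)^{-1}\drm\nu(\lambda)$.
\item Integration by parts. Let $\W$ be an $M\times N$ matrix with i.i.d.\ $\mathcal{CN}(0,\sigma^2/N)$
entries. If $F(\W)$ is of class $\mathcal C^1$, and bounded together with its first derivatives, then
\begin{equation}\label{eq:ibp}
\E[\overline W_{ij}F]=\frac{\sigma^2}{N}\,\E\Big[\frac{\partial F}{\partial W_{ij}}\Big],\qquad
\E[W_{ij}F]=\frac{\sigma^2}{N}\,\E\Big[\frac{\partial F}{\partial \overline W_{ij}}\Big].
\end{equation}
\item Concentration (\cite[Th.~5.6]{BLM}, applied to real and imaginary parts). If $F(\W)$ is complex valued
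and $L$-Lipschitz, then for all $u>0$
\begin{equation}\label{eq:conc}
\Prob(|F-\E F|>u)\le4\exp\Big(-\frac{Nu^2}{2\sigma^2L^2}\Big),\qquad\text{so that}\quad
\Var F=\E|F-\E F|^2\le\frac{8\sigma^2L^2}{N}.
\end{equation}
\end{itemize}
A sequence of functions is called locally bounded if it is bounded on each compact set, uniformly in $N$.
The following consequence of Montel's theorem is proved in Appendix~\ref{app:division}.

\begin{lemma}\label{le:division}
Let $f_N$ and $h_N$ be holomorphic on $\Dcal$. Suppose that $(h_N)$ and $(f_Nh_N)$ are locally bounded, and
that $\inf_N|h_N(z_0)|>0$ for some $z_0\in\Dcal$. Then $(f_N)$ is locally bounded.
\end{lemma}

\section{Background on the Information plus Noise model and on the estimator}\label{sec:background}

Let $M=M(N)$, $K=K(N)$ and $c_N=M/N$. We study the $M\times N$ matrix $\Sig_N=\B_N+\W_N$. In the array
model, $\Sig_N=\Y_N/\sqrt N$ and $\B_N=\A\Sb_N/\sqrt N$. The assumptions are numbered as in \cite{HLMNV}.

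\begin{assumption}
$0<c_N<1$ and $c_N\to c\in(0,1)$.
\end{assumption}
\begin{assumption}
$\B_N$ is deterministic and $\sup_N\|\B_N\|<\infty$.
\end{assumption}
\begin{assumption}
$\B_N$ has rank $K$, with $1\le K<M$. The rank may grow with $N$.
\end{assumption}
\begin{assumption}
$\W_N$ has i.i.d.\ $\mathcal{CN}(0,\sigma^2/N)$ entries.
\end{assumption}

We write $\Pib_N$ for the orthogonal projection on the kernel of $\B_N\B_N^*$, and $\lambda_{M-K+1,N}$ for
the smallest positive eigenvalue of this matrix. (In \cite{HLMNV} the positive eigenvalues are taken to be
simple, for convenience. No argument below uses this.) The eigenvalues of $\Sig_N\Sig_N^*$ are
$\hat\lambda_{1,N},\dots,\hat\lambda_{M,N}$, and their empirical distribution is $\hat\mu_N$. We put
\[
\Q_N(z)=(\Sig_N\Sig_N^*-z\I)^{-1},\qquad \hat m_N=\frac1M\Tr\Q_N,\qquad
\hat b_N=1+\sigma^2c_N\hat m_N=1+\frac{\sigma^2}{N}\Tr\Q_N .
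\]
The index $N$ is often dropped inside proofs.

\subsection{\texorpdfstring{The deterministic distribution $\mu_N$ and its support}
{The deterministic distribution and its support}}

Let $\mu_N$ be the probability measure on $\Rbb^+$ whose Stieltjes transform $m_N$ solves
$m_N=\frac1M\Tr\T_N$ on $\Dcal$ (see \cite{DS1,HLN}), where
\begin{equation}\label{eq:T}
\T_N(z)=\Big[\frac{\B_N\B_N^*}{b_N(z)}+\big(\sigma^2(1-c_N)-zb_N(z)\big)\I\Big]^{-1},\qquad
b_N=1+\sigma^2c_Nm_N .
\end{equation}
Let $\Scal_N$ be its support, and let $w_N(z)=zb_N(z)^2-\sigma^2(1-c_N)b_N(z)$. Then \eqref{eq:T} reads
\begin{equation}\label{eq:Tw}
(\B_N\B_N^*-w_N\I)\,\T_N=b_N\I .
\end{equation}
We use the following published facts. They concern this deterministic equation at a fixed $N$.

\begin{theorem}[\cite{HLN,DS2,VLM,LV}]\label{th:det}
Assume that $c_N<1$ and that $\B_N$ has rank $K<M$.
\begin{itemize}
\item[(a)] $\T_N$ is the Stieltjes transform of a positive matrix valued measure $\mub_N$ on $\Rbb^+$, of total
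mass $\I$.
\item[(b)] $\Re b_N\ge1/2$ on $\Cbb\setminus\Scal_N$.
\item[(c)] $w_N$ maps $\Cbb^+$ into $\Cbb^+$ and extends continuously to $\Cbb^+\cup\Rbb$.
\item[(d)] $\Scal_N$ is a finite union of intervals $[x_{q,N}^-,x_{q,N}^+]$, with
$0<x_{1,N}^-<x_{1,N}^+\le x_{2,N}^-<\cdots$. Moreover $w_N(x_{1,N}^-)<0<w_N(x_{1,N}^+)$.
\end{itemize}
\end{theorem}

Item (a) is \cite[Th.~2.4]{HLN} and item (b) is in \cite[Sec.~2.1]{LV}. Items (c) and (d) are in
\cite[Prop.~1, Th.~2]{VLM} and are restated in \cite[Sec.~2.2]{LV}.

\subsection{Some elementary evaluations}

Since $\frac1M\Tr\mub_N=\mu_N$, the measure $\mub_N$ is carried by $\Scal_N$. So $\T_N$ is holomorphic on
$\Cbb\setminus\Scal_N$, and \eqref{eq:Tw} holds there. For a unit vector $\a$, the function $\a^*\T_N\a$ is the
Stieltjes transform of a probability measure on $\Scal_N$. As $\T_N$ is diagonal in an orthonormal eigenbasis of
$\B_N\B_N^*$, we get
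\begin{equation}\label{eq:Tbound}
\|\T_N(z)\|\le1/\dist(z,\Scal_N).
\end{equation}

\begin{lemma}\label{le:lip}
Let $\Kcal\subset\Dcal$ be compact. There is a constant $C$, depending only on $\Kcal$, such that for
$z\in\Kcal$ the maps $\Sig\mapsto\Q=(\Sig\Sig^*-z\I)^{-1}$ and $\Sig\mapsto\Sig^*\Q$ are bounded by $C$ in
spectral norm and are $C$-Lipschitz in Frobenius norm.
\end{lemma}

\begin{proof}
By the singular value decomposition, $\Q$, $\Q\Sig$, $\Sig^*\Q$ and $\Sig^*\Q\Sig$ have spectral norm at most
$\sup_{\lambda\ge0}(1+\lambda)/|\lambda-z|$. The differentials of the two maps in the direction $\Hb$ are
\begin{equation}\label{eq:diff}
-\Q\Hb(\Sig^*\Q)-(\Q\Sig)\Hb^*\Q\qquad\text{and}\qquad
(\I-\Sig^*\Q\Sig)\Hb^*\Q-(\Sig^*\Q)\Hb(\Sig^*\Q),
\end{equation}
so their Frobenius norms are at most $C\|\Hb\|_F$.
\end{proof}

\subsection{\texorpdfstring{The estimator of $\Pib_N$}{The estimator of the projection}}

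The last two assumptions separate the noise cluster from the others.

\begin{assumption}\label{A5}
$w_N(x_{1,N}^+)<\lambda_{M-K+1,N}$ for all large $N$.
\end{assumption}
\begin{assumption}\label{A6}
$0<\liminf x_{1,N}^-<\limsup x_{1,N}^+<\liminf x_{2,N}^-$.
\end{assumption}

Fix any $y>0$ and any $t^-,t^+$ such that
\[
0<t^-<\liminf x_{1,N}^-,\qquad \limsup x_{1,N}^+<t^+<\liminf x_{2,N}^- .
\]
Let $\partial\Rcal$ be the boundary of the rectangle $\{t^-\le\Re z\le t^+,\ |\Im z|\le y\}$, oriented
clockwise. Every contour allowed in \cite{HLMNV} is of this form. Set
\begin{equation}\label{eq:g}
g_N(z)=\frac{w_N'(z)}{b_N(z)}=b_N(z)+2zb_N'(z)-\sigma^2(1-c_N)\frac{b_N'(z)}{b_N(z)} .
\end{equation}
The next formula is due to \cite{VLM}. A proof is included in Appendix~\ref{app:contour}.

\begin{lemma}\label{le:contour}
For all large $N$, $\ \Pib_N=\frac1{2i\pi}\oint_{\partial\Rcal}\T_N(z)g_N(z)\,\drm z$.
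\end{lemma}

Let $\hat g_N$ be given by \eqref{eq:g} with $\hat b_N$ in place of $b_N$. In other words
$\hat g_N=\hat w_N'/\hat b_N$, where $\hat w_N=z\hat b_N^2-\sigma^2(1-c_N)\hat b_N$. The estimator of \cite{VLM} is
\begin{equation}\label{eq:estimator}
\tilde\Pib_N=\frac1{2i\pi}\oint_{\partial\Rcal}\Q_N(z)\hat g_N(z)\,\drm z,\qquad
\tilde\eta_N(\theta)=\a(\theta)^*\tilde\Pib_N\a(\theta).
\end{equation}
If a pole of the integrand lies on $\partial\Rcal$, we set $\tilde\Pib_N=0$.

\section{Statement and proof of the uniform consistency}\label{sec:proof}

\begin{theorem}[{\cite[Th.~5]{HLMNV}}]\label{th:main}
Assume {\bf A-1} to {\bf A-6}, and let $\a(\theta)$ be given by \eqref{eq:a}. Almost surely, the integrand in
\eqref{eq:estimator} has no pole on $\partial\Rcal$ for $N$ large enough, and
\[
\sup_{\theta\in[-\pi,\pi]}|\tilde\eta_N(\theta)-\eta_N(\theta)|\xrightarrow[N\to\infty]{}0 .
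\]
\end{theorem}

The three subsections below carry out the three steps announced in the introduction. The first two use only
{\bf A-1} to {\bf A-4}.

\subsection{Evaluation of the bias of the resolvent}

\begin{proposition}\label{prop:bias}
For each compact $\Kcal\subset\Dcal$, there is a constant $C$ such that, for all $z\in\Kcal$,
\[
|\E\hat m_N(z)-m_N(z)|\le\frac C{N^2},\qquad \|\E\Q_N(z)-\T_N(z)\|\le\frac CN .
\]
\end{proposition}

\begin{proof}
We read from \eqref{eq:diff} that
\[
\frac{\partial Q_{ik}}{\partial W_{ij}}=-Q_{ii}(\Sig^*\Q)_{jk},\qquad
\frac{\partial(\Sig^*\Q)_{jk}}{\partial\overline W_{ij}}=\big(1-(\Sig^*\Q\Sig)_{jj}\big)Q_{ik}.
\]
Apply \eqref{eq:ibp}, and sum over $i$ in the first case and over $j$ in the second. Since
$\Tr\Sig^*\Q\Sig=M+z\Tr\Q$, this gives
\[
\E[\W^*\Q]=-\E\big[(\hat b-1)\Sig^*\Q\big],\qquad
\E[\W\Sig^*\Q]=\E\big[\big(\sigma^2(1-c_N)-z(\hat b-1)\big)\Q\big].
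\]
Substituting $\W=\Sig-\B$ and $\Sig\Sig^*\Q=\I+z\Q$, we obtain
\[
\E[\hat b\,\Sig^*\Q]=\B^*\E\Q,\qquad
\I=\B\,\E[\Sig^*\Q]+\E\big[\big(\sigma^2(1-c_N)-z\hat b\big)\Q\big].
\]
Write $\hat b=b+\xi$. The first equation becomes $\E[\Sig^*\Q]=b^{-1}(\B^*\E\Q-\E[\xi\Sig^*\Q])$. Insert it in
the second one and multiply on the left by $\T$. In view of \eqref{eq:T}, the result is the exact identity
\begin{equation}\label{eq:master}
\E\Q-\T=\E[\xi\X],\qquad\text{where}\quad\X=\T\,(z\Q+b^{-1}\B\Sig^*\Q).
\end{equation}
Let $\tau=\frac{\sigma^2}N\Tr\X$. Applying $\frac{\sigma^2}N\Tr$ to \eqref{eq:master} gives $\E\xi=\E[\xi\tau]$,
that is,
\begin{equation}\label{eq:cov}
(1-\E\tau)\,\E\xi=\E\big[(\xi-\E\xi)(\tau-\E\tau)\big].
\end{equation}

On a compact subset of $\Dcal$, the quantities $\|\T\|$ and $|b^{-1}|$ are bounded, by \eqref{eq:Tbound} and
Theorem~\ref{th:det}(b). Lemma~\ref{le:lip} then gives $\|\X\|\le C$. Since
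$|\Tr\G\Hb|\le\sqrt M\|\G\|\|\Hb\|_F$ for any matrix $\G$ with $M$ rows, it also shows that $\xi$ and $\tau$
are $CN^{-1/2}$-Lipschitz functions of $\W$. By \eqref{eq:conc} their variances are $\Ocal(N^{-2})$. By the
Cauchy--Schwarz inequality, so is the right-hand side of \eqref{eq:cov}.

Thus the functions $f_N=N^2\E\xi$ and $h_N=1-\E\tau$ are holomorphic on $\Dcal$, and $(h_N)$ and $(f_Nh_N)$ are
locally bounded. At $z=-s<0$, we have $\|\T\|\le1/s$, $\|z\Q\|\le1$ and $\|\Sig^*\Q\|\le1/(2\sqrt s)$. Hence
\[
|\tau(-s)|\le\frac{\sigma^2}{s}\Big(1+\frac{\|\B\|}{\sqrt s}\Big)\le\frac12
\]
for some large $s$ independent of $N$. By Lemma~\ref{le:division}, $(f_N)$ is locally bounded. This is the first
estimate, because $\xi=\sigma^2c_N(\hat m-m)$. The second follows from \eqref{eq:master}:
\[
\|\E\Q-\T\|\le C\,\E|\xi|\le C\big(|\E\xi|+\sqrt{\Var\xi}\,\big)\le C/N.\qedhere
\]
\end{proof}

\subsection{Evaluation of the probability that an eigenvalue approaches the contour}

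\begin{proposition}\label{prop:gap}
Let $x>0$ satisfy $\liminf_N\dist(x,\Scal_N)>0$. There are constants $\kappa,C>0$ such that, for all large $N$,
\[
\Prob\Big(\min_k|\hat\lambda_{k,N}-x|<\kappa\Big)\le4e^{-N/C}.
\]
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that $\dist(x,\Scal_N)\ge3\delta$ for large $N$, and consider the entire function
\[
\psi(z)=N^{-(z-x)^2/(4\delta^2)} .
\]
It is positive on $\Rbb$, at most $N^{-9/4}$ on $\Scal_N$, and at least $N^{-1/4}$ on $[x-\delta,x+\delta]$.
Cauchy's formula in the strip $|\Im z|\le\delta$, together with $\psi(\bar z)=\overline{\psi(z)}$, gives
$\psi(\lambda)=\frac1\pi\Im\int_\Rbb\frac{\psi(u+i\delta)}{\lambda-u-i\delta}\,\drm u$ for real $\lambda$. Therefore
\[
\Big|\E\int\psi\,\drm\hat\mu-\int\psi\,\drm\mu\Big|\le
\frac1\pi\int_\Rbb N^{\frac14-\frac{(u-x)^2}{4\delta^2}}\;\big|(\E\hat m-m)(u+i\delta)\big|\,\drm u .
\]
On $|u-x|\le3\delta$, Proposition~\ref{prop:bias} bounds the integrand by $CN^{-7/4}$. On $|u-x|>3\delta$, we use
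the trivial bound $|\E\hat m-m|\le2/\delta$. There the power of $N$ is at most
$N^{-2}\,2^{-((u-x)^2-9\delta^2)/(4\delta^2)}$, so this region contributes $\Ocal(N^{-2})$. Hence
$\E\int\psi\,\drm\hat\mu\le CN^{-7/4}$, and Markov's inequality yields
\begin{equation}\label{eq:weakgap}
\Prob\Big(\min_k|\hat\lambda_k-x|\le\delta\Big)\le N^{1/4}\,\E\sum_{k=1}^M\psi(\hat\lambda_k)\le CN^{-1/2}.
\end{equation}

Concentration improves this bound. Let $d=\min_k|\hat\lambda_k^{1/2}-x^{1/2}|$ and $r=\sqrt{x+\delta}-\sqrt x$.
Outside the event in \eqref{eq:weakgap} we have $d\ge r$, so $\E d\ge3r/4$ for large $N$. By Weyl's inequality
for singular values, $d$ is a $1$-Lipschitz function of $\W$. Thus \eqref{eq:conc} gives
$\Prob(d<r/2)\le4\exp(-Nr^2/(32\sigma^2))$. Since $|\hat\lambda_k-x|\ge d\sqrt x$ for all $k$, we may take
$\kappa=r\sqrt x/2$.
\end{proof}

\subsection{\texorpdfstring{End of the proof of Theorem \ref{th:main}}{End of the proof}}

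Everything is now controlled by the single function
\[
\Delta_N(z)=\sup_{\theta\in[-\pi,\pi]}\big|\a(\theta)^*\big(\Q_N(z)-\T_N(z)\big)\a(\theta)\big| .
\]

\paragraph{Convergence at a fixed point.}
Fix $z\in\Dcal$, and let $\Theta_N$ be a regular grid of $N^2$ points in $[-\pi,\pi]$. We have
$\|\a(\theta)-\a(\theta')\|\le M|\theta-\theta'|$ and $\|\Q-\E\Q\|\le C$. Together with
Proposition~\ref{prop:bias}, this gives
\[
\Delta_N(z)\le\max_{\theta\in\Theta_N}\big|\a(\theta)^*(\Q-\E\Q)\a(\theta)\big|+C/N .
\]
By Lemma~\ref{le:lip}, each $\a(\theta)^*\Q\,\a(\theta)$ is a $C$-Lipschitz function of $\W$. By \eqref{eq:conc},
the maximum exceeds a given $\varepsilon>0$ with probability at most $4N^2e^{-N\varepsilon^2/C}$. The
Borel--Cantelli lemma shows that $\Delta_N(z)\to0$ almost surely.

\paragraph{Convergence near the contour.}
By {\bf A-6}, Proposition~\ref{prop:gap} applies at $x=t^-$ and $x=t^+$, the two real points of $\partial\Rcal$.
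Using the Borel--Cantelli lemma again, we find $\rho>0$ and an event of probability one on which
\begin{itemize}
\item[(i)] for $N$ large enough, the set $\Lambda_N=\Scal_N\cup\{\hat\lambda_{1,N},\dots,\hat\lambda_{M,N}\}$ is at
distance at least $2\rho$ from $\partial\Rcal$;
\item[(ii)] $\Delta_N(z)\to0$ at every non-real $z$ with rational real and imaginary parts.
\end{itemize}
Fix an outcome in this event, and take $N$ large. The rest of the argument is deterministic.

Let $\Vcal=\{z:\dist(z,\partial\Rcal)<\rho\}$. The functions $\a(\theta)^*\Q\,\a(\theta)$ and
$\a(\theta)^*\T\a(\theta)$ are Stieltjes transforms of probability measures on $\Lambda_N$. By (i), they are
holomorphic, bounded by $\rho^{-1}$ and $\rho^{-2}$-Lipschitz on $\Vcal$. So $\Delta_N$ is $2\rho^{-2}$-Lipschitz on
the bounded open set $\Vcal$. By (ii) it tends to $0$ on a dense subset, and therefore
\begin{equation}\label{eq:unif}
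\sup_{z\in\Vcal}\Delta_N(z)\longrightarrow0 .
\end{equation}

\paragraph{Conclusion.}
Since $\frac1{2\pi}\int_{-\pi}^{\pi}\a(\theta)\a(\theta)^*\,\drm\theta=\I/M$, we have $|\hat m-m|\le\Delta_N$. By
\eqref{eq:unif}, $\hat b-b\to0$ uniformly on $\Vcal$. By Cauchy's estimate, $\hat b'-b'\to0$ uniformly on
$\partial\Rcal$. On $\partial\Rcal$, the functions $b$ and $b'$ are bounded uniformly in $N$, and $|b|\ge1/2$. Hence
$|\hat b|\ge1/4$ there for large $N$, and the integrand in \eqref{eq:estimator} has no pole on $\partial\Rcal$.
Formula \eqref{eq:g} also shows that $|g|\le C$ and that $\hat g-g\to0$, uniformly on $\partial\Rcal$. Finally,
Lemma~\ref{le:contour} and the identity $\Q\hat g-\T g=\Q(\hat g-g)+(\Q-\T)g$ give
\[
\sup_{\theta\in[-\pi,\pi]}|\tilde\eta_N(\theta)-\eta_N(\theta)|\le
\frac{\operatorname{length}(\partial\Rcal)}{2\pi}\,
\sup_{z\in\partial\Rcal}\Big(\frac{|\hat g(z)-g(z)|}{\rho}+|g(z)|\,\Delta_N(z)\Big)\longrightarrow0 .
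\]
This proves Theorem~\ref{th:main}.\qed

\begin{remark}
The form of $\a(\theta)$ served only to build the grid and to bound $|\hat m-m|$. The same proof gives uniform
consistency over any deterministic family of unit vectors that can be covered by $e^{o(N)}$ balls of radius
$o(1)$. It suffices to add the canonical basis to the family, so that $|\hat m-m|\le\Delta_N$ still holds.
\end{remark}

\section{Consistency of the angle estimates}\label{sec:angles}

For completeness we derive the application given in \cite{HLMNV}. The argument is the one used there, which goes
back to Hannan \cite{Hannan}. Let $\B_N=\A\Sb_N/\sqrt N$, where $K$ and the angles $\theta_1,\dots,\theta_K$ do not
depend on $N$. Let $I_1,\dots,I_K$ be disjoint closed arcs of $\Rbb/2\pi\mathbb Z$ with $\theta_k\in I_k$, and let
$\tilde\theta_{k,N}$ minimize $|\tilde\eta_N|$ over $I_k$. Differences of angles are read in $[-\pi,\pi]$.

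\begin{proposition}
Under {\bf A-1} to {\bf A-6}, $N(\tilde\theta_{k,N}-\theta_k)\to0$ almost surely for each $k$.
\end{proposition}

\begin{proof}
We have $|\a(\theta)^*\a(\theta')|=D_M(\theta-\theta')$, where
\[
D_M(u)=\Big|\frac{\sin(Mu/2)}{M\sin(u/2)}\Big|\le\frac{\pi}{M|u|}\qquad(0<|u|\le\pi),\qquad D_M(0)=1 .
\]
Hence $\A^*\A\to\I_K$. By {\bf A-3}, $\Pib_N=\I-\A(\A^*\A)^{-1}\A^*$, so
$\eta_N(\theta)=1-D_M(\theta-\theta_k)^2+o(1)$ uniformly on $I_k$. Let $e_N=\sup_\theta|\tilde\eta_N-\eta_N|$, which
tends to $0$ almost surely by Theorem~\ref{th:main}. Since $\eta_N(\theta_k)=0$,
\[
0\le\eta_N(\tilde\theta_{k,N})\le|\tilde\eta_N(\tilde\theta_{k,N})|+e_N\le|\tilde\eta_N(\theta_k)|+e_N\le2e_N .
\]
So $u_N=\tilde\theta_{k,N}-\theta_k$ satisfies $D_M(u_N)\to1$, and in particular $Mu_N$ is bounded. A limit point
$v\ne0$ of $Mu_N$ would satisfy $|\sin(v/2)|=|v/2|$, which is impossible. Thus $Mu_N\to0$, and $N/M\to1/c$.
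\end{proof}

\section{Appendix}

\subsection{\texorpdfstring{Proof of Lemma \ref{le:division}: division of holomorphic functions}
{Division of holomorphic functions}}\label{app:division}

Suppose that $(f_N)$ is not locally bounded. Along a subsequence, there are points $z_N\to z_*\in\Dcal$ with
$|f_N(z_N)|\to\infty$. By Montel's theorem, we may also assume that $h_N$ converges locally uniformly to a
holomorphic function $h$. As $h(z_0)\ne0$ and $\Dcal$ is connected, the zeros of $h$ are isolated. Choose a closed
disc in $\Dcal$, centered at $z_*$, on whose boundary $h$ does not vanish. On this circle, $|h_N|$ is bounded
below for large $N$, so $f_N=(f_Nh_N)/h_N$ is bounded uniformly in $N$. The maximum principle extends the bound to
the disc. This contradicts $|f_N(z_N)|\to\infty$.\qed

\subsection{\texorpdfstring{Proof of Lemma \ref{le:contour}: contour representation of $\Pib_N$}
{Contour representation of the projection}}\label{app:contour}

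Take $N$ large, so that $t^-<x_1^-<x_1^+<t^+<x_2^-$ and the inequality in {\bf A-5} holds. By \eqref{eq:Tw} and
Theorem~\ref{th:det}(b), $w(z)$ is not an eigenvalue of $\B\B^*$ when $z\notin\Scal_N$. The function $w$ is real
and continuous on $[t^-,x_1^-]$ and on $[x_1^+,t^+]$. The inequalities $w(x_1^-)<0<w(x_1^+)<\lambda_{M-K+1}$
therefore extend to
\[
w(t^-)<0<w(t^+)<\lambda_{M-K+1}.
\]
By Theorem~\ref{th:det}(c) and $w(\bar z)=\overline{w(z)}$, the curve $w(\partial\Rcal)$ goes from $w(t^-)$ to
$w(t^+)$ in the upper half-plane and comes back in the lower one. It thus winds once clockwise around $0$, and has
winding number zero around each positive eigenvalue of $\B\B^*$. Since $\T g=(\B\B^*-w\I)^{-1}w'$, we conclude that
\[
\frac1{2i\pi}\oint_{\partial\Rcal}\T g\,\drm z
=\frac1{2i\pi}\oint_{w(\partial\Rcal)}(\B\B^*-\zeta\I)^{-1}\,\drm\zeta=\Pib_N .
\]
This proves the lemma.\qed

\end{document}
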